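# How much force is needed to create the internal modes of sine-Gordon solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sine-Gordon solitons held by an arbitrary space-dependent force $F(x)$. Let $D=\int|x|\,|F|\,dx$ be the moment of the force about the soliton center. We prove that the squared frequencies of the soliton modes satisfy $\frac D2\sqrt{1+\Gamma_n}+2\arcsin\Gamma_n\ge n\pi$, and that this is the best possible bound for every $n$ and every $D$. No smallness, symmetry or monotonicity is assumed. Consequently, $N$ internal modes can be created if and only if the available moment exceeds $\sqrt2\,\pi(N-1)$. The $n$-th internal mode can be made unstable if and only if it exceeds $2\pi n$. The optimal forces approach two opposite point forces of strength 2. The known exactly solvable force needs a moment quadratic in $N$, and more than eleven times the optimal moment to destabilize the first internal mode.

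## 1. Introduction

Fluxons in long Josephson junctions, dislocations and magnetic domain walls are all modeled by sine-Gordon solitons [1].

An internal mode allows a soliton to store energy in oscillations of its shape. The free sine-Gordon soliton has no such mode, and no trace of one was found in its response to ac driving [2]. Small changes in the equation can detach a mode from the edge of the phonon band [3,4].

González, Bellorín and Guerrero [5,6] showed that an external force can also do this. They considered

$$\phi_{tt}+\gamma\phi_t-\phi_{xx}+\sin\phi=F(x),\qquad\gamma\ge0,\tag{1}$$

and solved the stability problem for a one-parameter family of forces. As the force widens, more internal modes appear, and eventually the first one becomes unstable. In their simulations the soliton then breaks into an antisoliton and two solitons.

This instability was later applied to line solitons in two dimensions [7,8]. A second explicit force, decaying like $1/x$, was shown to produce infinitely many internal modes [9].

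These results concern special forces or weak perturbations. They leave a basic question open: *among all forces, which is the smallest one that creates $N$ internal modes, or makes one of them unstable?*

We answer this question exactly when the force is measured by its first moment, or by any higher moment. In fact we find the optimal lower bound for every eigenvalue.

The closest general results that we know are the bounds of Bargmann [10] and Calogero [11] on the number of bound states of a given potential. Here the potential is not given. It depends on $F$ through a nonlinear equation, and we need sharp constants in terms of $F$ itself.

Section 2 treats forces that stretch the soliton and solves the case that will prove to be extremal. Section 3 states the inequality for arbitrary forces and reduces it to a phase estimate, which is proved in Section 4. Section 5 constructs smooth, nearly optimal forces and gives the thresholds.

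## 2. Stretching forces

Unless stated otherwise, $F$ is continuous. A *stationary solution* is a $C^2$ solution of

$$-\phi''+\sin\phi=F(x)\tag{2}$$

with limits in $2\pi\mathbb Z$ as $x\to\pm\infty$. A *center* is a point where $\cos\phi=-1$.

A *single soliton* is a stationary solution that goes from $0$ to $2\pi$ and has only one center, which we place at $x=0$. Its tails may overshoot or oscillate. The moment of the force is

$$D=\int_{-\infty}^{\infty}|x|\,|F(x)|\,dx .$$

Perturbations $f(x)e^{\lambda t}$ of a stationary solution obey

$$\widehat Lf=\Gamma f,\qquad\widehat L=-\partial_x^2+\cos\phi,\qquad\Gamma=-\lambda^2-\gamma\lambda .$$

The essential spectrum is $[1,\infty)$. Below it lie simple eigenvalues $-1<\Gamma_0<\Gamma_1<\cdots$, and the $n$-th eigenfunction has $n$ zeros [12]. As in [5,6], $n=0$ is the translational mode and the others are internal modes. A mode is unstable when $\Gamma_n<0$.

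We will write

$$S_0=\operatorname{sech}x,\qquad T_0=\tanh x,\qquad k=\sqrt{1+\Gamma},\qquad\kappa=\sqrt{1-\Gamma}.$$

For any smooth $\zeta(x)$, the function $\phi=4\arctan e^{\zeta}$ solves (2) with

$$F=-2\operatorname{sech}\zeta\left[\zeta''+(1-\zeta'^2)\tanh\zeta\right],\qquad\cos\phi=1-2\operatorname{sech}^2\zeta .\tag{3}$$

The choice $\zeta=Bx$ gives the force of [5,6],

$$F_1=2(B^2-1)\sinh(Bx)/\cosh^2(Bx).$$

Its eigenvalues are $\Gamma_n=1-B^2(\Lambda-n)^2$ for $0\le n<\Lambda$, where $\Lambda(\Lambda+1)=2/B^2$ [13]. For $B<1$ its moment is

$$D=2\pi(1-B^2)/B^2=\pi(\Lambda-1)(\Lambda+2).\tag{4}$$

The eigenfunction $\sinh(Bx)\cosh^{-\Lambda}(Bx)$ is square integrable whenever $\Lambda>1$. So the first internal mode exists for all $B^2<1$, and not only for $B^2<1/3$ as stated in [6]. This has nothing to do with the special form of $F_1$.

**Proposition 1.** *If $xF(x)\le0$ and $F\not\equiv0$, a single soliton centered at $0$ has $\Gamma_0<0$ and at least one internal mode.*

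*Proof.* The function $d=2\sin(\phi/2)-\phi'$ satisfies $d'=-\cos(\phi/2)\,d+F$. For $x>0$ we have $\pi<\phi<3\pi$, so $\cos(\phi/2)<0$. If $d$ were negative at some $x>0$, it would keep decreasing, which is incompatible with $\phi\to2\pi$.

Thus $\phi'\le2\sin(\phi/2)$ and $\pi\le\phi\le4\arctan e^x$ for $x\ge0$. The left half-line is treated in the same way. Hence $\cos\phi\le1-2S_0^2$, strictly on some interval. The trial function $S_0$ gives $\Gamma_0<0$.

Now take $f=c_1S_0+c_2T_0\,\omega(x/R)$, where $\omega$ is an even cutoff equal to 1 near the origin. Then $\int(f'^2-2S_0^2f^2)=-2c_1^2+O(1/R)\,c_2^2$. Replacing $-2S_0^2$ by $\cos\phi-1$ lowers this by at least $c\,(c_1^2+c_2^2)$, with $c>0$ independent of large $R$. So $\widehat L-1$ is negative on a two-dimensional space. ∎

Next consider the limiting case $\zeta=\operatorname{sgn}(x)\,(|x|-a)_+$. Formula (3) gives a pair of point forces,

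$$F=2\delta(x+a)-2\delta(x-a),\qquad D=4a .\tag{5}$$

The two halves of a free soliton are pulled apart, with a plateau $\phi=\pi$ between them. Split kinks with many internal modes are known in unforced models with modified nonlinearities [14,15].

For $x>a$, the decaying solution of $\widehat Lf=\Gamma f$ is $[\kappa+\tanh(x-a)]e^{-\kappa(x-a)}$. Its logarithmic derivative at $x=a$ is

$$\Gamma/\kappa=k\tan(\arcsin\Gamma).\tag{6}$$

Matching with $\cos(kx-n\pi/2)$ on the plateau shows that $\Gamma_n$ is the root in $(-1,1)$, when there is one, of

$$2a\sqrt{1+\Gamma}+2\arcsin\Gamma=n\pi .\tag{7}$$

With $D$ as the control parameter, we find these regimes:

- For $0<D\le\sqrt2\,\pi$ there is one internal mode, and it is stable.
- For $\sqrt2\,\pi<D<2\pi$ there are two internal modes, both stable.
- In general, the $n$-th internal mode exists for $D>\sqrt2\,\pi(n-1)$ and is unstable for $D>2\pi n$.

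## 3. Arbitrary external forces

*Can some other force do better than (5)?*

It cannot. We prove this in a form that covers every stationary solution, whatever its topological charge.

**Theorem 1.** *Let $\phi$ be a stationary solution, and let $I=[r_-,r_+]$ be an interval, possibly a point, that contains all its centers. Suppose that*

$$\ell=|I|+\frac12\int\operatorname{dist}(x,I)\,|F(x)|\,dx<\infty .$$

*Then every eigenvalue $\Gamma_n<1$ satisfies*

$$\ell\sqrt{1+\Gamma_n}+2\arcsin\Gamma_n\ge n\pi ,\tag{8}$$

*with strict inequality if $\ell>0$. For a single soliton one may take $\ell=D/2$.*

### The phase

We use the classical Prüfer phase [12, Ch. XI]. Fix $\Gamma\in(-1,1)$. Let $V\ge-1$ be continuous, with $V-1$ integrable at $+\infty$. Let $u\sim e^{-\kappa x}$ solve $-u''+Vu=\Gamma u$. Define a continuous function $\theta$ by

$$u'/u=k\tan\theta,\qquad\theta(+\infty)=-\arctan(\kappa/k).$$

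It satisfies

$$\theta'=-k+\frac{1+V}{k}\cos^2\theta .\tag{9}$$

Three standard properties will be needed.

- **(P1)** $\theta$ crosses the odd multiples of $\pi/2$ exactly at the zeros of $u$, and always downward.
- **(P2)** For $x<y$ we have $\theta(x)\le\theta(y)+k(y-x)$, strictly unless $V\equiv-1$ on $[x,y]$.
- **(P3)** Lowering $V$ on $[x,\infty)$ does not decrease $\theta(x)$. This is Sturm's comparison theorem.

### Profiles and their cost

A *profile* is a Lipschitz function $\xi$ on $[0,\infty)$ with

$$|\xi'|\le1,\qquad\xi(0)=0,\qquad\xi>0\ \text{ for }x>0,\qquad\xi(\infty)=\infty,$$

whose *cost*

$$C[\xi]=\int_0^\infty xST\,dx-\frac\pi2,\qquad S=\operatorname{sech}\xi,\quad T=\tanh\xi,$$

is finite. Half of a free soliton corresponds to $\xi=x$. We also define

$$\tau(x)=x-\xi(x),\qquad m(x)=\int_x^\infty ST\,dy .$$

The function $\tau$ is nondecreasing. Since $S'=-ST\xi'$,

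$$S\le m,\qquad S+m\ \text{ is nonincreasing}.\tag{10}$$

In particular $xS\le xm\to0$ at infinity. Integrating the identity $(\arctan\sinh\xi-xS)'=xST-S(1+xT)\tau'$ gives

$$C[\xi]=\int_0^\infty S(1+xT)\,\tau'\,dx .\tag{11}$$

So $C\ge0$, with equality only for $\xi=x$.

To a profile we attach the potential $V=1-2S^2$ and the *excess phase*

$$\Theta[\xi]=\theta(0)-\arcsin\Gamma .$$

By (6), $\Theta=0$ when $\xi=x$.

The first step replaces a tail of the solution by a profile whose cost is controlled by the force.

**Lemma 1.** *Suppose a stationary solution has no center in $(0,\infty)$, and $a_+=\frac12\int_0^\infty x|F|\,dx$ is finite. Then there is a profile with $\cos\phi\ge1-2S^2$ on $[0,\infty)$ and $C[\xi]\le a_+$.*

*Proof.* Put $\psi=|\phi-\phi(+\infty)|$. Then $0\le\psi<\pi$ for $x>0$, and $\psi''\ge\sin\psi-|F|$ wherever $\psi>0$. Write $\psi=4\arctan e^{-z}$ with $z\in[0,\infty]$, and set

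$$\xi(x)=\min\Big\{x,\ \min_{y\ge0}\big[z(y)+|x-y|\big]\Big\},\qquad\chi=4\arctan e^{-\xi}.$$

The function $\xi$ is 1-Lipschitz, vanishes only at $0$, tends to infinity, and satisfies $\xi\le z$. Hence $\chi\ge\psi$ and $\cos\phi\ge\cos\chi=1-2S^2$.

We claim that, as distributions on $(0,\infty)$,

$$\chi''\ge\sin\chi-|F| .\tag{12}$$

Take $x_0>0$. If $\xi(x_0)=z(x_0)$, then $\psi$ is positive near $x_0$ and touches $\chi$ from below there. Otherwise a linear function $l$ of slope $\pm1$ touches $\xi$ from above at $x_0$. Then $4\arctan e^{-l}$, which solves the unforced equation, touches $\chi$ from below.

In both cases $\chi$ is touched from below by a $C^2$ function whose second derivative at $x_0$ is at least $\sin\chi(x_0)-|F(x_0)|$. Let $U''=\sin\chi-|F|$. For every $c>0$, the function $\chi-U+cx^2$ minus any affine function has no local maximum. So $\chi-U$ is convex, which is (12).

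Testing (12) against $x(1-x/R)$ on $[0,R]$ gives

$$\int_0^Rx\Big(1-\frac xR\Big)(\sin\chi-|F|)\,dx\le\chi(0)+\chi(R)-\frac2R\int_0^R\chi\,dx .$$

The right side tends to $\pi$ as $R\to\infty$. Since $\sin\chi=2ST\ge0$, monotone convergence yields $2\int_0^\infty xST\,dx\le\pi+2a_+$. ∎

The second step is the central estimate of the paper.

**Proposition 2.** *Every profile satisfies $\Theta[\xi]\le kC[\xi]$, with strict inequality if $C[\xi]>0$.*

*Proof of Theorem 1, assuming Proposition 2.* Write $\ell=|I|+a_++a_-$, where $a_\pm$ are the contributions of the two half-lines outside $I$. Lemma 1, applied on each of them, shows that $\cos\phi-1$ is integrable.

Let $\theta$ be the phase of the $n$-th eigenfunction, with $\Gamma=\Gamma_n$. Lemma 1, (P3) and Proposition 2 give

$$\theta(r_+)\le\arcsin\Gamma+ka_+ .$$

By (P1), $\theta(-\infty)=n\pi+\arctan(\kappa/k)$. So the reflected eigenfunction has phase $n\pi-\theta(-x)$, and the same argument gives

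$$n\pi-\theta(r_-)\le\arcsin\Gamma+ka_- .$$

By (P2), $\theta(r_-)-\theta(r_+)\le k|I|$. The sum of these three inequalities is (8).

The first is strict if $a_+>0$, and the second if $a_->0$. If $a_\pm=0$ and $|I|>0$, equality would require $\cos\phi\equiv-1$ on $I$. As $F=0$ outside $I$, the solution would then be a constant odd multiple of $\pi$, which is excluded. ∎

## 4. The phase of a deformed soliton

We now prove Proposition 2. The idea is that a deformation near the center can be exchanged for a plateau at no extra cost. What remains after this exchange is a shallow tail, which can be estimated directly.

### Cutting a profile

Choose $p\ge0$ and put $\sigma=\tau(p)$, $b=\xi(p)$. Define the inner and outer profiles

$$\xi_p(x)=\begin{cases}\xi(x),&x\le p,\\ x-\sigma,&x\ge p,\end{cases}\qquad\quad\xi^p(x)=\begin{cases}x,&x\le b,\\ \xi(x+\sigma),&x\ge b.\end{cases}$$

By (11),

$$C[\xi_p]=\int_0^pS(1+xT)\,\tau'dx,\qquad C[\xi^p]=\int_p^\infty S\,[1+(x-\sigma)T]\,\tau'dx .\tag{13}$$

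Therefore

$$C[\xi_p]+C[\xi^p]\le C[\xi].\tag{14}$$

Since $\tau\le\sigma$ on $[0,p]$, we have $\xi(x+\sigma)\ge\xi^p(x)$ for all $x\ge0$. Properties (P3) and (P2) then give

$$\Theta[\xi]\le k\sigma+\Theta[\xi^p],\qquad\text{strictly if }\sigma>0 .\tag{15}$$

Call a profile *reduced* if, for some $b\ge3/2$,

$$\xi(x)=x\ \text{ on }[0,b],\qquad m(b)=1-bS_0(b)T_0(b).\tag{16}$$

**Lemma 2.** *For every profile there is a $p$ such that $\xi^p$ is reduced and $\tau(p)+C[\xi^p]\le C[\xi]$.*

*Proof.* We have $\int_p^\infty ST\tau'dx=m(p)-S(p)$. Differentiating (13) therefore gives, almost everywhere,

$$\frac{d}{dp}\big(\tau(p)+C[\xi^p]\big)=\tau'(p)\,[1-M(p)],\qquad M=m+\xi ST .$$

By (10), $M\ge h(\xi)$, where $h(y)=(1+y\tanh y)\operatorname{sech}y$.

Since $h'(y)=y\operatorname{sech}y\,(2\operatorname{sech}^2y-1)$, the function $h$ first increases and then decreases. Also $h(0)=1$ and $h(3/2)>2.357/2.353>1$. So $M\ge1$ wherever $\xi\le3/2$.

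The function $M$ is continuous and tends to $0$ at infinity. Take $p=\inf\{x:M(x)<1\}$. Then $\xi(p)\ge3/2$ and $M(p)=1$, which is (16) for $\xi^p$. The cost inequality holds because $M\ge1$ on $[0,p]$. ∎

### Reduced profiles

For a reduced profile $bT_0(b)>1$, so (10) and (16) give

$$2S\le S+m\le1\qquad(x\ge b).\tag{17}$$

Let $v$ be the solution at the edge of the phonon band:

$$v''=-2S^2v,\qquad v(\infty)=1,\qquad v'(\infty)=0 .$$

It exists because $\int xS^2dx<\infty$.

**Lemma 3.** *If a reduced profile has cost $0<C\le3$, then $v>0$ on $[C,\infty)$.*

*Proof.* Put

$$P(x)=2\int_x^\infty(S^2-S_0^2)\,dy,\qquad J=\int_C^\infty P(x)\coth^2x\,dx .$$

Since $\xi\le x$, the function $P$ is nonnegative and nonincreasing. It is constant on $[0,b]$.

The quotient $w=v/T_0$ satisfies $(T_0^2w')'=-2(S^2-S_0^2)T_0^2w$. Suppose the last zero $x_0$ of $v$ lies in $[C,\infty)$. To its right we have $w'\ge0$, hence $0<w\le1$, hence $T_0^2w'\le P$. Then $1=\int_{x_0}^\infty w'dx\le J$. It is therefore enough to prove $J<1$.

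*Step 1: the excess tail.* Let $\varepsilon=m-S_0$. By the definition of the cost, $\int_0^\infty\varepsilon\,dx=C$.

We have $-\varepsilon'=ST-S_0T_0$, which vanishes on $[0,b]$. For $x\ge b$ we have $S_0\le S\le1/2$, and $y\sqrt{1-y^2}$ has slope between 0 and 1 on $[0,1/2]$. Thus

$$0\le-\varepsilon'\le S-S_0\le\varepsilon .$$

Set $x_1=\max(b,C)$, $\varepsilon_1=\varepsilon(x_1)$ and $S_1=S_0(x_1)$. The last inequality implies

$$\varepsilon_1\le\int_{x_1}^\infty\varepsilon\,dx\le C-x_1\varepsilon_1,\qquad\int_{x_1}^\infty\varepsilon\,(\varepsilon_1-\varepsilon)\,dx\ge\frac{\varepsilon_1^2}{2}.$$

As $x_1\ge3/2$, it follows that

$$\varepsilon_1\le\frac{2C}5,\qquad\int_{x_1}^\infty\varepsilon^2dx\le\varepsilon_1(C-x_1\varepsilon_1)-\frac{\varepsilon_1^2}2 .\tag{18}$$

*Step 2: a bound for $P$.* Let $g(y)=\bar y/\sqrt{1-\bar y^2}$, where $\bar y=\min(y,1/2)$. For $x\ge b$, (10) and (17) give $S^2\le-g(m)\,m'$, while $S_0^2=-g(S_0)\,S_0'$. Since $g(y)\le2y/\sqrt3$,

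$$P\le2\int_{S_0}^{m}g(y)\,dy\le\frac2{\sqrt3}\,\varepsilon\,(\varepsilon+2S_0)\qquad(x\ge b).\tag{19}$$

*Step 3: a bound for $J$.* We have $P(C)=P(x_1)$, so

$$J\le(x_1-C+\coth C-1)\,P(x_1)+\int_{x_1}^\infty P\,dx .$$

Introduce

$$\alpha(x)=\int_x^\infty S_0\,dy=\arcsin S_0(x),\qquad A=(x_1-C)S_1+\alpha(x_1).$$

Inserting (18) and (19), we obtain

$$\frac{\sqrt3}2J\le\varepsilon_1\Big[C+2A-\big(C+\tfrac12\big)\varepsilon_1\Big]+(\coth C-1)\,\varepsilon_1(\varepsilon_1+2S_1).\tag{20}$$

By (17), $\varepsilon_1+2S_1=m(x_1)+S_1\le1$. So the last term is at most

$$\beta(C)=\frac25\cdot\frac{2C}{e^{2C}-1}.$$

If $C\le4/3$, then $x_1=b$, and (16) reads $\varepsilon_1=1-h(b)$. Using $\alpha(b)\le S_1/T_0(b)$, we get

$$2A\le\frac{2h(b)}{T_0(b)}\le2.21\,(1-\varepsilon_1).$$

If $C\ge4/3$, we use instead $A\le\alpha(C)$, which holds because $S_0$ decreases.

Maximizing the quadratic in $\varepsilon_1$ in each case, we find that $\frac{\sqrt3}{2}J$ is at most

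$$G_1(C)=\frac{(C+2.21)^2}{4(C+2.71)}+\beta(C)\qquad\text{for }0<C\le\tfrac43,$$

$$G_2(C)=\frac{(C+2\alpha(C))^2}{4C+2}+\beta(C)\qquad\text{for }\tfrac43\le C\le3 .$$

Both functions are convex. Indeed, $\alpha$ and $\beta$ are convex, and the square of a positive convex function divided by a positive affine function is convex. So only the endpoints need checking. From

$$\alpha(\tfrac43)<0.5155,\quad\alpha(3)<0.0995,\quad\beta(0^+)=0.4,\quad\beta(\tfrac43)<0.0797,\quad\beta(3)<0.006$$

we get

$$G_1(0^+)<0.851,\quad G_1(\tfrac43)<0.857,\quad G_2(\tfrac43)<0.843,\quad G_2(3)<0.738 .$$

All four values are below $\sqrt3/2=0.866\ldots$, so $J<1$. ∎

The next lemma carries this information from the band edge to every $\Gamma$.

**Lemma 4.** *If a reduced profile has $0<kC\le\pi$, then $\Theta<kC$.*

*Proof.* The decaying solution satisfies $u''=(2T^2-k^2)u$. Suppose we have a function $\rho$ on $[C,\infty)$ with

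$$\rho'+\rho^2\le2T^2-k^2,\qquad-\infty<\rho(\infty)<0,\qquad\rho(C)\le\Gamma/\kappa .\tag{21}$$

Put $W=\exp\int\rho$. The Wronskian $u'W-uW'$ tends to zero at infinity and is nondecreasing where $u>0$. Hence $u/W$ is nonincreasing to the right of any last zero of $u$, so no such zero can lie in $[C,\infty)$.

Thus $u>0$ and $u'/u\le\rho$ on $[C,\infty)$. By (6), $\theta(C)\le\arcsin\Gamma$, and (P2) gives $\Theta<kC$. It remains to find $\rho$.

*Case $C>3$.* Here $k<\pi/3$, so $\Gamma<1/2$. Take the constant $\rho=-\sqrt{1/2-\Gamma}$. On $[C,\infty)$ we have $S\le1/2$, so $2T^2-k^2\ge1/2-\Gamma$. The condition $\rho\le\Gamma/\kappa$ is clear for $\Gamma\ge0$. For $\Gamma<0$ it follows from $\Gamma^2/\kappa^2\le-\Gamma$.

*Case $C\le3$.* By Lemma 3, $v$ and $v'$ are positive on $[C,\infty)$. Define $Y(x)\in(0,1)$ there by

$$v'/v=1/Y-Y,$$

so that $Y(\infty)=1$.

Fix $x\ge C$. For $y\ge x$ we have $\xi(y)\le y-\tau(x)$. Hence, with $\tilde v(y)=\tanh(y-\tau(x))$, the Wronskian $v'\tilde v-v\tilde v'$ is nonincreasing and tends to zero. At $y=x$ this gives $v'/v\ge1/T-T$, that is, $Y\le T$.

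Now take

$$\rho=\frac{\Gamma}{\kappa+Y}-Y=\frac{1-Y^2}{\kappa+Y}-\kappa .$$

With $\Delta=1-Y^2-Y'$, direct differentiation gives

$$\rho'+\rho^2=2Y^2-k^2+\Big[1+\frac{\Gamma}{(\kappa+Y)^2}\Big]\Delta .\tag{22}$$

At $\Gamma=1$, $\kappa=0$ we have $\rho=v'/v$, and (22) reduces to

$$(1+Y^{-2})\,\Delta=2(T^2-Y^2)\ge0 .$$

Since $\Gamma/(\kappa+Y)^2\le Y^{-2}$, (22) gives the first condition in (21) for every $\Gamma\in(-1,1)$. Finally, $\rho(\infty)=-\kappa$ and $\rho\le1/\kappa-\kappa=\Gamma/\kappa$. ∎

### End of the proof

*Proof of Proposition 2.* If $C=0$, then $\Theta=0$.

Suppose $0<kC[\xi]\le\pi$, and take $p$ from Lemma 2. By (15) and Lemma 4,

$$\Theta[\xi]\le k\sigma+\Theta[\xi^p]\le k\sigma+kC[\xi^p]\le kC[\xi].$$

The first inequality is strict if $\sigma>0$. If $\sigma=0$, then $\xi^p=\xi$ and the second is strict.

This also proves the proposition whenever $\Theta[\xi]\le\pi$, since the case $kC>\pi$ is then immediate.

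We continue by induction on the least integer $j$ with $\Theta[\xi]\le j\pi$. Let $\Theta[\xi]>\pi$.

The phase of $\xi^p$ on $[0,b]$ solves (9) with the free potential $1-2S_0^2$, and takes the value $\theta(p)$ at $b=\xi(p)$. So $\Theta[\xi^p]$ is continuous in $p$. It exceeds $\pi$ at $p=0$. It is below $\pi$ for large $p$, because $C[\xi^p]\to0$. Choose $p$ with $\Theta[\xi^p]=\pi$.

Equation (9) is $\pi$-periodic in $\theta$. Hence $\theta(p)=\theta_0(b)+\pi$, where $\theta_0$ is the phase of the free profile. The phase of $\xi_p$ at $x=p$ is $\theta_0(b)$, and $\xi_p=\xi$ on $[0,p]$. Therefore

$$\Theta[\xi]=\Theta[\xi_p]+\pi .$$

We already know that $\pi<kC[\xi^p]$. The induction hypothesis gives $\Theta[\xi_p]\le kC[\xi_p]$. Adding these and using (14), we obtain $\Theta[\xi]<kC[\xi]$. ∎

## 5. Optimal forces

For $n\ge0$ and $-1<\Gamma<1$, define

$$a_n(\Gamma)=\frac{n\pi-2\arcsin\Gamma}{2\sqrt{1+\Gamma}} .$$

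This is positive for all $n\ge1$, and for $n=0$ when $\Gamma<0$.

**Theorem 2.** *Let $a_n(\Gamma)>0$ and $q\ge1$. Among all continuous forces that hold a single soliton with $\Gamma_n=\Gamma$,*

$$\inf\int|x|^q\,|F(x)|\,dx=4\,a_n(\Gamma)^q .\tag{23}$$

*The infimum is not attained. It is approached, for all $q$ at once, by smooth, odd, compactly supported forces with $xF\le0$ and $\int|F|\,dx\to4$, whose solitons are strictly increasing.*

*Proof.* Write $a_*=a_n(\Gamma)$ and $r=a_*(1-1/q)$. Theorem 1 with $I=[-r,r]$ gives $\ell>2a_*$, that is,

$$\int(|x|-r)_+|F|\,dx>4(a_*-r)=\frac{4a_*}{q} .$$

By convexity, $|x|^q\ge qa_*^{q-1}(|x|-r)_+$. So $\int|x|^q|F|\,dx>4a_*^q$.

For the converse, let $H$ be smooth and nondecreasing, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. For $a>0$ and $0<\mu<1$, define $\zeta$ by

$$\zeta(0)=0,\qquad\zeta'(x)=\mu+(1-\mu)\,H\Big(\frac{|x|-a}{\mu}\Big).\tag{24}$$

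Then $\phi=4\arctan e^\zeta$ is a strictly increasing single soliton. Its force (3) is smooth, odd and supported in $|x|\le a+\mu$. It is nonpositive for $x\ge0$, because $\zeta''\ge0$ and $0<\zeta'\le1$ there.

On $[0,a+\mu]$ we have $0\le\zeta\le\mu(a+1)$. The function $\zeta''$ has integral $1-\mu$ and is concentrated on $[a,a+\mu]$. So for every $q\ge0$,

$$\int|x|^q|F|\,dx\to4a^q\qquad(\mu\to0),$$

locally uniformly in $a$. The potential $\cos\phi$ converges uniformly to that of the pair of forces (5).

The left side of (7) is strictly increasing in both $a$ and $\Gamma$. Hence the $n$-th eigenvalue for (5) is above $\Gamma$ when $a$ is slightly below $a_*$, and below $\Gamma$ when $a$ is slightly above $a_*$.

Min–max values depend continuously on the potential in the uniform norm. By the intermediate value theorem, for each small $\mu$ there is an $a(\mu)$ for which (24) gives exactly $\Gamma_n=\Gamma$, and $a(\mu)\to a_*$. ∎

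Take $q=1$. The function $4a_n(\Gamma)$ is decreasing. It equals $2\pi n$ at $\Gamma=0$ and tends to $\sqrt2\,\pi(n-1)$ as $\Gamma\to1$. This gives the exact count.

**Corollary.** *Among single solitons held by forces of moment at most $D$, where $D>0$:*

- *the largest possible number of internal modes is $\big\lceil D/(\sqrt2\,\pi)\big\rceil$;*
- *the largest possible number of unstable internal modes is $\big\lceil D/(2\pi)\big\rceil-1$.*

*Both maxima are attained by smooth, compactly supported forces.*

We can now compare with $F_1$. That force has $N$ internal modes when $\Lambda>N$, and its first internal mode is unstable when $\Lambda>(5+\sqrt{17})/2$ [6]. Equation (4) gives the threshold moments:

| Effect | Force $F_1$ | Optimal forces |
|---|---|---|
| Two internal modes | $4\pi$ | $\sqrt2\,\pi$ |
| $N$ internal modes | $\pi(N-1)(N+2)$ | $\sqrt2\,\pi(N-1)$ |
| First internal mode unstable | $(11+3\sqrt{17})\pi\approx73.4$ | $2\pi\approx6.28$ |

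## 6. Discussion and conclusions

We have determined the least moment that a static force needs in order to place any given mode of a single sine-Gordon soliton at any given frequency or growth rate. One type of configuration is extremal for all modes and all moments of order $q\ge1$: two opposite point forces of strength 2 pulling the halves of the soliton apart.

The theorem applies without solving for the soliton. If $D\le2\pi$, no internal mode of a single soliton is unstable, whatever the shape or amplitude of the force and whatever the damping. The instability behind the breakup seen in [5,6] is then absent.

Similarly, suppose the force vanishes outside an interval that contains the centers. Then the $n$-th internal mode can be unstable only if that interval is longer than $n\pi$. The forces (24) show that this length is optimal.

A finite moment allows only finitely many modes. This agrees with [9], where the force decays like $1/x$ and $D=\infty$. The total force $\int|F|\,dx$ cannot replace $D$ in such a bound, since values arbitrarily close to 4 already produce any finite number of modes.

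The interval $I$ in Theorem 1 must contain all the centers. To see why, put $K=4\arctan e^x$ and $\phi=K(x+R)-K(x)+K(x-R)$. The force that holds this state has moment $O(R^2e^{-R})$, yet three eigenvalues tend to zero as $R\to\infty$. They are the translational modes of three separate particles.

Our results concern the linear stability problem, and we have not followed the nonlinear evolution after a mode becomes unstable. Also, by Proposition 1, the nearly optimal solitons have an unstable translational mode, as do those of [5,6] that carry internal modes. The bound (8) remains valid for stably pinned solitons, but we have not determined the optimum within that smaller class.
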